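\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{a4wide,tikz-cd,enumitem,hyperref}
\usepackage[T1]{fontenc}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-intro}{Theorem}
\newtheorem{cor-intro}[thm-intro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
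\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Modk}{\mathrm{Mod}_{\kk}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Perfk}{\mathrm{Perf}_{\kk}}
\newcommand{\mSh}{\mu\mathrm{Sh}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dd}{^{\diamond}}

\title{Pinwheels and Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Karaba\c{s}'s computation of the microlocal sheaves on the pinwheel $L_{p,1}$ and of the wrapped Fukaya category of the rational homology ball $B_{p,1}$. After two homotopy pushouts are interchanged, the gluing diagram of the pinwheel produces the same three matrix equations as the surgery diagram of the ball. A single cancellation then gives the explicit answer on both sides.
\end{abstract}

\tableofcontents

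\section{Introduction}

\subsection{Summary}

Fix $p\geq 3$. The \textit{rational homology ball} $B_{p,1}$ is the quotient of $\{z^p+2xy=1\}\subset\C^3$ by the $p$-th roots of unity, acting by $(x,y,z)\mapsto(\xi x,\xi^{-1}y,\xi z)$. Its skeleton is the \textit{pinwheel} $L_{p,1}$: the mapping torus of the one-step rotation of the $p$-valent vertex $V_p$, with its boundary circle capped by a disk.

Let $\cA_{p,1}$ be the $\Z/2$-graded differential graded algebra (dga) which is free on odd generators $x_i$ and $y_{ij}$, for $1\leq i,j\leq p$, with
\begin{equation}\label{eq:A}
dx_i=-\delta_{ip}+\sum_{m=1}^{i-1}x_{i-m}x_m,\qquad
dy_{ij}=\delta_{ij}+\sum_{m=1}^{i-1}x_{i-m}y_{mj}+\sum_{m=j+1}^{p}y_{im}x_{m-j}\ .
\end{equation}
We reprove the following results of Karaba\c{s} \cite{karabas}.

\begin{thm-intro}\label{thm:wrapped}
Over a field $\kk$ of characteristic zero, one Lagrangian cocore generates $\cW(B_{p,1})$, and its endomorphism algebra is quasi-isomorphic to $\cA_{p,1}$. Thus $\cW(B_{p,1})\simeq\Perf(\cA_{p,1})$.
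\end{thm-intro}

\begin{thm-intro}\label{thm:sheaves}
Over any commutative ring $\kk$, the large, traditional and wrapped microlocal sheaves on the pinwheel are
\[\mSh\dd(L_{p,1})\simeq\Modk(\cA_{p,1}),\quad \mSh(L_{p,1})\simeq\Perfk(\cA_{p,1}),\quad \mSh^w(L_{p,1})\simeq\Perf(\cA_{p,1})\ .\]
\end{thm-intro}

\begin{cor-intro}\label{cor:match}
Over a field of characteristic zero, $\mSh^w(L_{p,1})\simeq\cW(B_{p,1})$.
\end{cor-intro}

Both proofs pass through one dga. Take three matrices of free generators:
\begin{itemize}
\item $C=(c_{ij})_{0\leq i,j\leq p}$, odd and strictly upper triangular,
\item $B=(b_{ij})_{1\leq i,j\leq p}$, even and upper triangular, with $b_{ii}=1$,
\item $H=(h_{ij})_{1\leq i,j\leq p}$, odd.
\end{itemize}
Write $C_-=(c_{i-1,j-1})_{1\leq i,j\leq p}$ and $C_+=(c_{ij})_{1\leq i,j\leq p}$ for the upper left and lower right blocks of $C$, and $e_{0p}$ for the matrix unit in its upper right corner. Let $\cG_p$ be the dga defined by
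\begin{equation}\label{eq:G}
dC=C^2-e_{0p},\qquad dH=I+C_+H+HC_+,\qquad dB=C_-B-BC_+\ .
\end{equation}
Setting $B=I$ forces $C_-=C_+$. This says that $C$ is a Toeplitz matrix, $c_{ij}=x_{j-i}$, and what remains is $\cA_{p,1}$. The quotient map is a quasi-isomorphism because \eqref{eq:G} is triangular (Proposition \ref{prp:toeplitz}).

On the Fukaya side, \eqref{eq:G} is read off from the surgery diagram. On the sheaf side, the first two equations describe the vertex, in such a way that its rotation is the passage from $C_-$ to $C_+$. The pinwheel is obtained by forming a mapping torus and then attaching a disk. We perform these two gluings in the opposite order. The disk then merely identifies the $p$ objects belonging to the edges with each other, and the mapping torus adjoins the matrix $B$.

The only earlier proof we know is that of \cite{karabas}. It describes a homotopy limit through its objects and morphisms, brings the objects to a normal form in $2(p-2)$ steps, and finds a second normal form for the morphisms. It then computes the monodromy functor on both, using formulae for all powers of the Coxeter functor. The Fukaya side is simplified separately, by a recursive change of variables. None of these calculations is needed below. We keep the definitions of \cite{karabas} and the general theorems on which it relies, but we use none of its results. The comparison theorem of \cite{gps} is not used either; it assumes a stable polarisation, whereas $2c_1(B_{p,1})\neq0$.

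The closest work in method is that of Karaba\c{s} and Lee \cite{karabas-lee,plumbings}, who compute wrapped Fukaya categories of cotangent bundles of lens spaces and of plumbings as homotopy colimits of semifree dg categories. After our interchange only the older cylinder of Baues and Lemaire \cite{baues-lemaire} for dgas is required. That cylinder was used in \cite{bey} to present knot contact homology as a homotopy pushout. Models of the vertex with strict cyclic symmetry are due to Dyckerhoff--Kapranov \cite{dk} and Nadler \cite{nadler-cyclic}. Our model is adapted from the internal dga of Ekholm and Ng \cite{ekholm-ng}, whose relation to vertices appears in \cite{an-bae,asplund-ekholm}. What this paper adds is the Rotation Lemma \ref{lem:rotation} and the interchange in Section \ref{sec:pinwheel}.

\subsection{Background}

Let $\kk$ be a commutative ring. Complexes and dg categories are $\kk$-linear and $\Z/2$-graded, and a dga is a dg category with one object. We write $\Modk$ for the dg derived category of complexes, and $\Modk(\cC)$ for that of left $\cC$-modules, i.e.\ covariant dg functors from $\cC$ to complexes. It contains $\Perfk(\cC)$, the modules whose values are perfect over $\kk$, and $\Perf(\cC)$, the compact modules. The latter is closed under summands, so $\cW$ is taken split-closed when it is compared with $\Perf$. Right modules and other sign conventions are treated in Remark \ref{rmk:signs}.

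A \textit{semifree extension} of a dg category adjoins objects, and then freely adjoins morphisms one at a time, each with differential in the part already built. A \textit{semifree} dg category is such an extension of the empty one.

A \textit{twisted complex} $X$ is a finite formal sum of objects, with an odd strictly upper triangular matrix $C_X$ such that $dC_X=C_X^2$. The differential of a matrix $f\colon X\to X'$ is
\[Df=df-C_{X'}f+(-1)^{|f|}fC_X\ .\]
A module $M$ sends $X$ to a complex $M(X)$ with differential $d-C_X$.

We use three general facts. For the passage from $\Z$- to $\Z/2$-gradings, see \cite[Section 5.1]{dyckerhoff}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Dg categories have a model structure in which the weak equivalences are the quasi-equivalences and semifree extensions are cofibrations \cite{tabuada}. So a pushout of semifree dg categories along a semifree extension is a homotopy pushout \cite[Proposition A.2.4.4]{lurie}.
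\item\label{F2} The assignment $\cC\mapsto\Modk(\cC)$, with restriction functors, turns homotopy colimits into homotopy limits. If a dg functor from $\cC$ to twisted complexes over $\cD$ is cohomologically fully faithful and its image generates, then $\Modk(\cD)\to\Modk(\cC)$ is an equivalence \cite{toen,keller}.
\item\label{F3} Let $T$ be a twisted complex over a semifree $\cC$. Freely adjoin the entries of an odd matrix $H\colon T\to T$ with $DH=I$. The result is Drinfeld's quotient by $T$, and restriction identifies its modules with the full subcategory $\{M : M(T)\simeq0\}$ of $\Modk(\cC)$ \cite[Sections 3--4]{drinfeld}.
\end{enumerate}

\section{Microlocal Sheaves and Fukaya Category}

In this section we recall how the categories on the two sides are presented. The material is known.

\subsection{Fukaya Category from a Surgery Diagram}\label{sec:surgery}

\begin{thm}[{\cite{cdrgg}; \cite{bee}, \cite[Theorem 2]{ekholm-lekili}}]\label{thm:surgery}
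Let $\kk$ be a field of characteristic zero, and let $W$ be obtained by attaching a critical handle to a subcritical Weinstein domain along a Legendrian sphere $\Lambda$. Then the cocore generates $\cW(W)$, and its endomorphism algebra is quasi-isomorphic to the Chekanov--Eliashberg dga $\CE^*(\Lambda)$.
\end{thm}

We need the description of $\CE^*(\Lambda)$ in \cite[Section 2]{ekholm-ng} for a knot $\Lambda\subset S^1\times S^2$ which passes $p$ times through the $1$-handle, always in the same direction. Draw the front in a vertical strip, whose two walls are the feet of the handle. \textit{Resolve} it by rounding the left cusps, replacing each right cusp by a crossing and a loop, and inserting a half twist next to the right wall. The endpoints are labelled $1,\dots,p$, downwards on the left wall and upwards on the right wall.

The dga is freely generated by the crossings and by the entries of odd $p\times p$ matrices $H_0,H_1,H_2,\dots$, of which $H_0=(c_{ij})$ is strictly upper triangular. These satisfy
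\begin{equation}\label{eq:internal}
dH_n=\delta_{n1}I+\sum_{l=0}^nH_lH_{n-l}\ .
\end{equation}
A crossing is even exactly when its two strands are oriented in the same horizontal direction. Its left and right quadrants are called positive, and the other two negative.

The differential of a crossing counts immersed disks with convex corners, having one positive corner, at that crossing. The other corners are negative quadrants, or segments of a wall; the segment between the endpoints $i<j$ is read as $c_{ij}$. A disk contributes the product of these other corners in anticlockwise order. There is a factor $-1$ for each corner in the right or bottom quadrant of an even crossing. There is also a factor $t^{\pm1}$ for each passage through a base point, and the spin structure that extends over the critical handle corresponds to $t=-1$.

\subsection{Microlocal Sheaves on a Vertex}\label{sec:vertex}

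The Legendrian lift of $V_p$ has as its front the half-parabolas $\{y=\kappa_ix^2,\ x\geq0\}$, where $\kappa_1<\dots<\kappa_p$, cooriented downwards. The category $\cM:=\mSh\dd(V_p)$ consists of the sheaves on $\R^2$ which vanish at $(-1,0)$ and whose singular support at infinity lies in this Legendrian. Let $A_n$ be the linear category of the quiver $1\to\dots\to n$. From now on, a quotient of complexes means the cone.

The next lemma is standard (compare \cite{nadler-cyclic,nadler-wrapped,dk} and \cite[Section 4.3]{karabas}). We include the usual argument.

\begin{lem}\label{lem:vertex}
\begin{enumerate}
\item $\cM$ is the category $\Modk(A_{p-1})$ of sequences $F_1\to\dots\to F_{p-1}$. Restriction to the $i$-th edge is $j_iF=F_i/F_{i-1}$, where $F_0=F_p=0$.
\item Up to isomorphism, exactly one autoequivalence $r$ of $\cM$ satisfies $j_ir\simeq j_{i+1}$ for all $i\in\Z/p$. It is the Coxeter functor $(rF)_m=F_{m+1}/F_1$.
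\end{enumerate}
\end{lem}

\begin{proof}
(i) A sheaf in $\cM$ vanishes on the outer region of the front. It also vanishes at the origin, since $dx$ is not in its singular support there. So it is extended by zero from $\{x>0\}$. On that half-plane the front consists of $p$ parallel arcs, and the singular support condition says that generisation from each arc to the region below is invertible. Such a sheaf is a sequence $0\to F_1\to\dots\to F_{p-1}\to0$ of stalks, read upwards, and its microstalks are the successive cones.

Conversely, the extension by zero of such a sheaf is an iterated extension of constant sheaves on the sets $Z_{i+1}\setminus Z_i$, where $Z_i=\{y\leq\kappa_i\max(x,0)^2\}$. Each $Z_i$ is closed with $C^1$ boundary, so only the downward codirection occurs over the origin \cite[Section 5.3]{ks}.

(ii) Let $I_m$ (resp.\ $P_m$) have $\kk$ in the positions $\leq m$ (resp.\ $\geq m$), joined by identities, and $0$ elsewhere. Each of the chains $I_{p-1}\to\dots\to I_1$ and $P_{p-1}\to\dots\to P_1$ is a fully faithful copy of the free category $A_{p-1}$, consisting of compact generators. The Coxeter functor takes the first chain to the shift of the second, so it is an equivalence. Isomorphisms $j_ir\simeq j_{i+1}$ are given in \eqref{eq:theta} below. For any autoequivalence $r$, the existence of such isomorphisms forces $rI_m\simeq P_m[1]$. The arrows of the first chain then go to unit multiples of those of the second, and the units can be absorbed into these identifications. This determines $r$.
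\end{proof}

The rotation of $V_p$ acts by $r$, together with the canonical isomorphisms $\theta_i\colon j_ir\simeq j_{i+1}$:
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta_i&\colon (F_{i+1}/F_1)/(F_i/F_1)\simeq F_{i+1}/F_i\qquad\text{for }i<p,\\
\theta_p&\colon j_p(rF)\simeq(rF)_{p-1}[1]=(F_p/F_1)[1]\simeq F_1[2]=j_1F\ .
\end{aligned}
\end{equation}
These are the identifications used for gluing in \cite[Section 5.3]{karabas}. We will regard $\cM$ as the full subcategory of $\Modk(A_p)$ on which $F_p\simeq 0$. The two isomorphisms in $\theta_p$ are then connecting maps.

\section{Algebraic Tools}

In this section we prove two lemmas for removing generators from a semifree dg category. We then build a model of $\cM$ in which both $r$ and the $\theta_i$ are given by a shift of indices.

\subsection{Removing Generators}

The first lemma is a form of Chekanov's destabilisation \cite{chekanov}.

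\begin{lem}[Cancellation Lemma]\label{lem:cancel}
Let $\cB$ be a dga which is free on a finite ordered set, the differential of each generator involving only earlier ones. Suppose we have disjoint pairs of generators $(b_s,c_s)$ such that
\[db_s=\pm c_s+(\text{a polynomial in generators earlier than }c_s)\ .\]
Then $\cB\to\cB/(b_s,db_s)_s$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Replacing each $c_s$ by $db_s$ is a triangular change of free generators, so it preserves the subalgebra generated by each initial segment. Hence $\cB$ is a semifree extension of $\cS=\kk\langle b_s,db_s\rangle_s$. This is the tensor algebra of a contractible complex, so the augmentation $\cS\to\kk$ is a quasi-isomorphism. By \ref{F1}, so is its pushout along $\cS\to\cB$, which is the quotient map.
\end{proof}

\begin{prp}\label{prp:toeplitz}
Setting $B=I$ defines a quasi-isomorphism $\cG_p\to\cA_{p,1}$.
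\end{prp}

\begin{proof}
Order the $c_{ij}$ lexicographically by $(j-i,i)$, and put each $b_{ij}$ just after $c_{ij}$. Put the $h_{ij}$ last, in order of increasing $j-i$. For $1\leq i<j\leq p$ we have
\[db_{ij}=-c_{ij}+c_{i-1,j-1}+\sum_{i<m<j}(c_{i-1,m-1}b_{mj}-b_{im}c_{mj})\ ,\]
so the Cancellation Lemma applies to the pairs $(b_{ij},c_{ij})$. The quotient imposes exactly $B=I$ and $C_-=C_+$. It is therefore free on the $x_n:=c_{0n}$ and the $y_{ij}:=h_{p+1-i,\,p+1-j}$, with $c_{ij}=x_{j-i}$. The first two equations of \eqref{eq:G} become \eqref{eq:A}.
\end{proof}

\begin{lem}[Contraction Lemma]\label{lem:contract}
Let $z\colon T\to X$ be a closed even morphism of twisted complexes over $\cC$, with $T$ contractible. Form $\cC\langle g\rangle$ by freely adjoining the entries of an odd matrix $g\colon T\to X$ with $Dg=z$. Then $\cC\to\cC\langle g\rangle$ is a quasi-equivalence.
\end{lem}

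\begin{proof}
Choose $H\colon T\to T$ with $DH=I$. After replacing $g$ by $g-zH$, we have $Dg=0$. The complex of morphisms $E\to E'$ in $\cC\langle g\rangle$ now splits according to the number of letters from $g$. The summand with no such letter is $\cC(E,E')$. Every other summand has the form
\[\Hom(X,E')\otimes\kk g\otimes\Hom(X,T)\otimes\dots\otimes\kk g\otimes\Hom(E,T)\ ,\]
with $\Hom$ taken over $\cC$. It is contractible because its last factor is.
\end{proof}

\subsection{A Semifree Model for the Coxeter Functor}

\begin{dfn}
Let $\cO$ have objects $E_1,\dots,E_p$ and only multiples of identities as morphisms. Put $E_0:=E_p$. Regard $c_{ij}$ and $h_{ij}$ as morphisms $E_j\to E_i$, and define two semifree extensions of $\cO$:
\begin{align*}
\cT&=\cO\langle C_+\rangle, & dC_+&=C_+^2,\\
\cR&=\cO\langle C,H\rangle, & dC&=C^2-e_{0p},\quad dH=I+C_+H+HC_+\ .
\end{align*}
Here the nonzero entry of $e_{0p}$ is the identity $E_p\to E_0$. Neither block $C_\pm$ contains that entry, so there are two dg functors $\iota_\pm\colon\cT\to\cR$. The functor $\iota_+$ is the inclusion, and
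\[\iota_-(E_i)=E_{i-1},\qquad\iota_-(c_{ij})=c_{i-1,j-1}\ .\]
For $(a,b)\neq(0,p)$, let $E_{[a,b]}$ be the twisted complex $E_a\oplus\dots\oplus E_b$ with the corresponding block of $C$.
\end{dfn}

\begin{lem}\label{lem:quiver}
The assignment $M\mapsto\big(M(E_{[1,1]})\to\dots\to M(E_{[1,p]})\big)$ is an equivalence $\Modk(\cT)\simeq\Modk(A_p)$. It identifies $M(E_i)$ with $F_i/F_{i-1}$.
\end{lem}

\begin{proof}
The complex $\Hom(E_{[1,a]},E_i)$ is zero for $i>a$, and is $\kk$ for $i=a$. For $i<a$, it has as a basis the words $c_{ii_1}c_{i_1i_2}\cdots c_{i_{n-1}i_n}$, indexed by all subsets $\{i_1<\dots<i_n\}$ of $\{i+1,\dots,a\}$. The differential $D$ inserts one element, with alternating signs. This is the augmented cochain complex of a simplex, so it is contractible.

It follows that $\Hom(E_{[1,a]},E_{[1,b]})$ is acyclic for $b<a$, and has cohomology $\kk$, spanned by the inclusion, for $b\geq a$. The $E_{[1,a]}$ generate, since their successive quotients are the $E_a$. Now apply \ref{F2}.
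\end{proof}

Thus $\cM$ is the full subcategory of $\Modk(\cT)$ on which $M(E_{[1,p]})\simeq0$, and $j_i$ is evaluation at $E_i$.

\begin{lem}[Rotation Lemma]\label{lem:rotation}
Both restrictions $\iota_\pm^*\colon\Modk(\cR)\to\Modk(\cT)$ are equivalences onto $\cM$. There is an isomorphism $r\iota_-^*\simeq\iota_+^*$ under which each $\theta_i$ is naturally homotopic to the identity map
\[j_i\iota_+^*M=M(E_i)=j_{i+1}\iota_-^*M\ .\]
\end{lem}

\begin{proof}
We pass from $\cT$ to $\cR$ in two steps. First adjoin $H$, whose equation says $DH=I$ on $E_{[1,p]}$. By \ref{F3}, the modules over the result form $\cM$. Next adjoin the row $g=(c_{01},\dots,c_{0p})\colon E_{[1,p]}\to E_0$, whose equation says that $-Dg$ is the projection onto $E_p$. By the Contraction Lemma this step is a quasi-equivalence. So $\iota_+^*$ is an equivalence onto $\cM$.

Consider the two extensions
\[E_{[1,p-1]}\to E_{[1,p]}\to E_p,\qquad E_0\to E_{[0,p-1]}\to E_{[1,p-1]}\ .\]
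Their connecting maps are the column $v=(c_{ip})_{0<i<p}$ and the row $w=(c_{0i})_{0<i<p}$. (The opposite sign convention for connecting maps negates both, and leaves $wv$ unchanged.) The corner entry of $dC=C^2-e_{0p}$ is
\begin{equation}\label{eq:corner}
dc_{0p}=wv-\id\ .
\end{equation}
Since $E_{[1,p]}$ is contractible, $v$ is invertible up to homotopy. By \eqref{eq:corner} so is $w$, and hence $E_{[0,p-1]}$ is contractible. Therefore $F:=\iota_-^*M$ lies in $\cM$ for every $M$.

We have $F_m=M(E_{[0,m-1]})$. So for $m<p$, and naturally in $M$,
\[(rF)_m=M(E_{[0,m]})/M(E_0)\simeq M(E_{[1,m]})=(\iota_+^*M)_m\ .\]
This gives $r\iota_-^*\simeq\iota_+^*$. As $r$ is an equivalence, $\iota_-^*$ is also an equivalence onto $\cM$. For $i<p$, the source and target of $\theta_i$ in \eqref{eq:theta} are the subquotient $M(E_i)$, and $\theta_i$ is its identity. Finally, $\theta_p$ is the composite $wv$ of the two connecting maps, and \eqref{eq:corner} is a natural homotopy from it to the identity.
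\end{proof}

\section{Rational Homology Balls and Pinwheels}

We now obtain $\cG_p$ twice, first from the ball and then from its skeleton.

\subsection{Wrapped Fukaya Category of $B_{p,1}$}

By \cite{lekili-maydanskiy}, $B_{p,1}$ is obtained from $S^1\times D^3$ by attaching one critical handle along the following knot $\Lambda_{p,1}$. Strands $s_1,\dots,s_p$ leave the left wall, numbered downwards. The lowest one turns back at a right cusp, crosses all the others, turns again at a left cusp, and continues on top as $s_0$. The strand $s_{i-1}$ ends at the point $i$ of the right wall.

Figure \ref{fig:knot} shows the resolution. An arc descends from the rounded left cusp, which we call the \textit{cap}. It meets $s_1,\dots,s_p$ in odd crossings, which we name $c_{01},\dots,c_{0p}$, and closes up with $s_p$ in a loop. We place the base point on this loop.

Inside the half twist we give $s_{i-1}$ the \textit{label} $i$, and we write $b_{ij}$ for the even crossing of the labels $i<j$. We draw the half twist so that, from left to right, the label $i$ first descends through $b_{ip},\dots,b_{i,i+1}$, and then ascends through $b_{i-1,i},\dots,b_{1i}$. Put $C_+=H_0$ and $H=H_1$.

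\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (0,-0.4)--(0,4.5);
\draw[dashed] (9.5,-0.4)--(9.5,4.5);
\draw (0,0)--(3,0)--(4,1) arc (90:-90:0.5) --(1,3) arc (270:90:0.5) --(6.5,4)--(8.5,2)--(9.5,2);
\draw (0,2)--(1,2)--(2,3)--(5.5,3)--(6.5,2)--(7.5,2)--(8.5,3)--(9.5,3);
\draw (0,1)--(2,1)--(3,2)--(5.5,2)--(7.5,4)--(9.5,4);
\node[left] at (0,2){$1$}; \node[left] at (0,1){$2$}; \node[left] at (0,0){$3$};
\node[right] at (9.5,2){$1$}; \node[right] at (9.5,3){$2$}; \node[right] at (9.5,4){$3$};
\node[above] at (4.2,4){$s_0$}; \node[above] at (4.2,3){$s_1$};
\node[above] at (4.2,2){$s_2$}; \node[above] at (1.2,0){$s_3$};
\fill (1.5,2.5) circle (1.5pt) node[right=3pt]{\small $c_{01}$};
\fill (2.5,1.5) circle (1.5pt) node[right=3pt]{\small $c_{02}$};
\fill (3.5,0.5) circle (1.5pt) node[right=3pt]{\small $c_{03}$};
\fill (6,2.5) circle (1.5pt) node[right=3pt]{\small $b_{23}$};
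\fill (7,3.5) circle (1.5pt) node[right=3pt]{\small $b_{13}$};
\fill (8,2.5) circle (1.5pt) node[right=3pt]{\small $b_{12}$};
\end{tikzpicture}
\caption{The resolution of $\Lambda_{3,1}$. At each crossing the descending strand passes over.}
\label{fig:knot}
\end{figure}

The following disk count agrees with the one in \cite[Section 5.2]{karabas}. We prove it by sweeping with vertical lines, as in \cite{ng}.

\begin{prp}\label{prp:disks}
The matrices $C,B,H$ in $\CE^*(\Lambda_{p,1})$ satisfy \eqref{eq:G}.
\end{prp}

\begin{proof}
The differentials of $C_+$ and $H$ are given by \eqref{eq:internal}, so only the crossings remain.

The diagram has vertical tangents only at the cap and at the tip of the loop. The outer side of each faces an unbounded region of the strip, which no disk can cover. Hence the vertical slices of a disk never split or merge. The disk is the region between an upper and a lower path, which run from a single left end to a single right end. One end is the positive corner, and the other is a wall, the cap, or the tip.

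Moving to the right, the upper path can turn only from an ascending strand to a descending one, and the lower path only from a descending strand to an ascending one. So inside the half twist the upper label can only decrease, the lower label can only increase, and the lower path turns at most once. On the other hand:
\begin{quote}
$(*)$ The upper path has the smaller label at the left edge of the half twist, and the larger label at its right edge.
\end{quote}
In particular no disk crosses the whole half twist. There are four cases for the positive corner.
\begin{enumerate}
\item \textit{Left end at $c_{0j}$.} The disk cannot reach the right wall, so it ends at the tip. It is the inside of the loop, $j=p$, and it contributes $t^{\pm1}=-1$.

\item \textit{Right end at $c_{0j}$.} The lower path follows $s_j$ to the left wall. The upper path must leave the descending arc at some $c_{0m}$ with $0<m<j$. The contribution is $c_{0m}c_{mj}$.

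\item \textit{Left end at $b_{ij}$.} The upper label starts as $j$, the lower one as $i$, and the disk ends on the right wall. A turn of the upper path would give it a label less than $i$, contrary to $(*)$. The lower path goes straight, or turns at one $b_{im}$ with $i<m<j$. The contributions are $-b_{im}c_{mj}$ for $i\leq m<j$, the sign coming from the positive corner.

\item \textit{Right end at $b_{ij}$.} Follow the paths to the left. The upper label starts as $i$ and the lower one as $j$. A turn of the upper path would give it a label greater than $j$, contrary to $(*)$. The lower path goes straight, or turns at one $b_{mj}$ with $i<m<j$. So the disk leaves the half twist between $s_{i-1}$ and $s_{m-1}$, for some $i<m\leq j$. The upper path has no further turn available. If $i>1$, it reaches the left wall, and the lower path must stay on $s_{m-1}$. If $i=1$, it reaches the cap, and the lower path must turn at $c_{0,m-1}$. In both cases the contribution is $c_{i-1,m-1}b_{mj}$.
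\end{enumerate}
Each listed pair of paths bounds one embedded disk. Cases (i) and (ii) give the top row of $dC=C^2-e_{0p}$, and cases (iii) and (iv) give $dB=C_-B-BC_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wrapped}]
By Proposition \ref{prp:disks}, $\CE^*(\Lambda_{p,1})$ is obtained from $\cG_p$ by adjoining $H_2,H_3,\dots$ in turn. These are endomorphisms of the twisted complex with matrix $C_+$, which $H$ contracts. For $n\geq2$, equation \eqref{eq:internal} reads $DH_n=\sum_{0<l<n}H_lH_{n-l}$. By the Contraction Lemma each step is a quasi-isomorphism, and hence so is the inclusion of $\cG_p$ in the union. (That these generators can be discarded is due to Etg\"u and Lekili \cite{etgu-lekili}.) Thus $\CE^*(\Lambda_{p,1})\simeq\cG_p\simeq\cA_{p,1}$ by Proposition \ref{prp:toeplitz}, and Theorem \ref{thm:surgery} applies.
\end{proof}

\subsection{Microlocal Sheaves on $L_{p,1}$}\label{sec:pinwheel}

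The pinwheel is covered by the mapping torus of the rotation of $V_p$ and by an open disk. These overlap in an annulus, the mapping torus of the cyclic permutation of the $p$ edges.

Write $\Eq(\alpha,\beta)$ for the homotopy equaliser of two dg functors. Its objects are pairs consisting of an object $M$ and an equivalence $\alpha M\simeq\beta M$. Let $\sigma$ be the automorphism $(N_i)\mapsto(N_{i+1})$ of $\Modk^{\,p}$. The three open sets carry the categories $\Eq(\id,r)$, $\Modk$ and $\Eq(\id,\sigma)$, the last being the local systems on the annulus. As in \cite[Sections 3.3 and 5.3]{karabas}, the category of the pinwheel is defined by gluing them:
\begin{equation}\label{eq:glue}
\mSh\dd(L_{p,1})=\operatorname{holim}\big(\Eq(\id,r)\longrightarrow\Eq(\id,\sigma)\longleftarrow\Modk\big)\ .
\end{equation}
The first arrow is induced by the $j_i$ and the $\theta_i$. The second sends $N$ to the constant local system $((N,\dots,N),\id)$. The full subcategories $\mSh(L_{p,1})$ and $\mSh^w(L_{p,1})$ consist of the objects with perfect stalks and of the compact objects, respectively.

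\begin{proof}[Proof of Theorem \ref{thm:sheaves}]
Consider the strictly commutative diagram of semifree dg categories
\[\begin{tikzcd}[column sep=55pt]
\cR & \cT\sqcup\cT\ar[l,"{(\iota_-,\iota_+)}"']\ar[r,"{(\id,\id)}"] & \cT\\
\cO\ar[u,hook]\ar[d] & \cO\sqcup\cO\ar[l,"{(\iota_-,\iota_+)}"']\ar[r,"{(\id,\id)}"]\ar[u,hook]\ar[d] & \cO\ar[u,hook]\ar[d]\\
\kk & \kk\ar[l,"\id"']\ar[r,"\id"] & \kk
\end{tikzcd}\]
in which the downward arrows send all objects to the single object of $\kk$. We compute the modules over its homotopy colimit in two ways.

\textit{Rows first.} Apply $\Modk(-)$ and use \ref{F2}. The top row gives the equaliser of
\[\iota_-^*,\ \iota_+^*\colon\Modk(\cR)\rightrightarrows\Modk(\cT)\ .\]
An equaliser is unchanged if the target is replaced by a full subcategory containing both images, here $\cM$. Identify $\Modk(\cR)$ with $\cM$ through $\iota_-^*$. By the Rotation Lemma, the equaliser becomes $\Eq(\id,r)$. On $\Modk(\cO)=\Modk^{\,p}$ we have $\sigma\iota_-^*=\iota_+^*$, so in the same way the middle row gives $\Eq(\id,\sigma)$. By the last assertion of the Rotation Lemma, the functor from the first equaliser to the second is the one induced by the $j_i$ and the $\theta_i$. The bottom row gives $\Modk$, mapping to the constant local systems. So the result is \eqref{eq:glue}.

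\textit{Columns first.} The upward arrows are semifree extensions, so by \ref{F1} we may take ordinary pushouts. These keep the generating morphisms and their differentials, and identify all the objects. We are left with the diagram of dgas
\[\kk\langle C,H\rangle\longleftarrow\kk\langle C',C''\rangle\longrightarrow\kk\langle C_+\rangle\ .\]
Here $C'$ and $C''$ are two copies of $C_+$. The left arrow sends $(C',C'')$ to $(C_-,C_+)$, and the right arrow sends both to $C_+$. The right arrow factors through the semifree extension
\[\cZ=\kk\langle C',C'',B\rangle,\qquad dB=C'B-BC''\ ,\]
by $B\mapsto I$. Order the generators of $\cZ$ by $j-i$, with $c'_{ij}<c''_{ij}<b_{ij}$. The Cancellation Lemma for the pairs $(b_{ij},c''_{ij})$ shows that $\cZ\to\kk\langle C_+\rangle$ is a quasi-isomorphism. By \ref{F1}, the homotopy pushout is therefore
\[\kk\langle C,H\rangle\sqcup_{\kk\langle C',C''\rangle}\cZ=\cG_p\ .\]

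Comparing the two computations and using Proposition \ref{prp:toeplitz}, we get
\[\mSh\dd(L_{p,1})\simeq\Modk(\cG_p)\simeq\Modk(\cA_{p,1})\ .\]
Passing to compact objects gives $\mSh^w(L_{p,1})\simeq\Perf(\cA_{p,1})$.

Finally, the stalk on the disk is restriction to the bottom row, so it is the underlying complex of the module. Every $j_iF$ is equivalent to this complex, and the $F_m$ are iterated extensions of the $j_iF$. So all stalks are perfect exactly when the underlying complex is, which gives $\mSh(L_{p,1})\simeq\Perfk(\cA_{p,1})$.
\end{proof}

Corollary \ref{cor:match} follows from Theorems \ref{thm:wrapped} and \ref{thm:sheaves}.

\begin{rmk}\label{rmk:signs}
For a unit $\lambda\in\kk$, let $\cA^\lambda$ be defined by \eqref{eq:A} with $-\lambda\delta_{ip}$ in place of $-\delta_{ip}$. If we glue with $\lambda^{-1}\theta_p$, or give the loop in Figure \ref{fig:knot} the weight $-\lambda$, the same proofs apply with $\lambda e_{0p}$ in place of $e_{0p}$, and give $\cA^\lambda$. Passing to right modules is a change of the same kind: with Koszul signs, $x_i\mapsto-x_i$ and $y_{ij}\mapsto y_{p+1-j,\,p+1-i}$ define an isomorphism $\cA^{-\lambda}\cong(\cA^\lambda)^{\mathrm{op}}$.

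None of these choices changes the underlying $\kk$-linear pretriangulated categories. Indeed, unfold $\cA^\lambda$ to a $\Z$-graded dga over $\kk[u^{\pm1}]$, with $|u|=2$, $|x_i|=1$ and $|y_{ij}|=-1$. Then $u$ and $\lambda$ occur in the differential only through the term $-\lambda u$ of $dx_p$. Rescaling $u$ therefore identifies all the $\cA^\lambda$ as dgas over $\kk$, and only the periodicity isomorphism $[2]\simeq\id$ is rescaled.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{an-bae} B.~H. An and Y.~Bae, \emph{A Chekanov--Eliashberg algebra for Legendrian graphs}, arXiv:1803.05717.

\bibitem{asplund-ekholm} J.~Asplund and T.~Ekholm, \emph{Chekanov--Eliashberg dg-algebras for singular Legendrians}, arXiv:2102.04858.

\bibitem{baues-lemaire} H.~J. Baues and J.-M. Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. \textbf{225} (1977).

\bibitem{bey} Yu.~Berest, A.~Eshmatov, and W.-K. Yeung, \emph{Perverse sheaves and knot contact homology}, arXiv:1610.02438.

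\bibitem{bee} F.~Bourgeois, T.~Ekholm, and Y.~Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. \textbf{16} (2012).

\bibitem{cdrgg} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini, and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126.

\bibitem{chekanov} Yu.~Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002).

\bibitem{drinfeld} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004).

\bibitem{dyckerhoff} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

\bibitem{dk} T.~Dyckerhoff and M.~Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{ekholm-lekili} T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. \textbf{27} (2023).

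\bibitem{ekholm-ng} T.~Ekholm and L.~Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J. Differential Geom. \textbf{101} (2015).

\bibitem{etgu-lekili} T.~Etg\"u and Y.~Lekili, \emph{Fukaya categories of plumbings and multiplicative preprojective algebras}, Quantum Topol. \textbf{10} (2019).

\bibitem{gps} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, arXiv:1809.08807.

\bibitem{karabas} D.~Karaba\c{s}, \emph{Microlocal sheaves on pinwheels}, arXiv:1810.09021.

\bibitem{karabas-lee} D.~Karaba\c{s} and S.~Lee, \emph{Homotopy colimits of dg categories and Fukaya categories}, arXiv:2109.03411.

\bibitem{plumbings} D.~Karaba\c{s} and S.~Lee, \emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

\bibitem{ks} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

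\bibitem{keller} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM, Vol.~II, 2006.

\bibitem{lekili-maydanskiy} Y.~Lekili and M.~Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem{lurie} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{nadler-cyclic} D.~Nadler, \emph{Cyclic symmetries of $A_n$-quiver representations}, Adv. Math. \textbf{269} (2015).

\bibitem{nadler-wrapped} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem{ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003).

\bibitem{tabuada} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{toen} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

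\end{thebibliography}

\end{document}
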